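\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Spectral mapping via the Fredholm alternative]
{Spectral mapping for perturbed Ornstein-Uhlenbeck operators via the
Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the spectral mapping theorem of Donninger and
Sch\"orkhuber for Ornstein-Uhlenbeck operators with a potential on
$L^2(\R^d)$. It covers every dimension and every bounded complex
potential that vanishes at infinity. The proof consists of a scaling
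identity and two applications of the Fredholm alternative, one to the
generator and one to the semigroup.
\end{abstract}

\maketitle

\section{Introduction}
\noindent This note is concerned with the differential expression
\[ \mc L_V u(x):=\Delta u(x)-2x\cdot\nabla u(x)+V(x)u(x),
\qquad x\in\R^d, \]
on the unweighted space $L^2(\R^d)$. Expressions of this type appear
when a nonlinear heat equation is linearized at a self-similar
solution, and one would like to read off the growth of the linearized
flow from the spectrum of its generator. That spectrum contains a
half-plane, so the semigroup is not eventually norm continuous and the
usual spectral mapping theorems are unavailable. Donninger and
Sch\"orkhuber \cite{DonSch15} showed that spectral mapping
nevertheless holds for a class of radial potentials. We give an
elementary proof of their theorem, in the following more general form.

\begin{theorem}[Spectral mapping]
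\label{thm:main}
Let $d\geq1$ and let $V:\R^d\to\C$ be bounded and measurable with
$V(x)\to0$ as $|x|\to\infty$. Let $\tilde Lu:=\mc L_Vu$ on
\[ \mc D(\tilde L):=\{u\in H^2(\R^d)\cap C^\infty(\R^d):
\mc L_Vu\in L^2(\R^d)\}. \]
This domain is dense in $L^2(\R^d)$, the operator $\tilde L$ has a
closure $L$, and $L$ is the generator of a strongly continuous
semigroup $\{S(t):t\geq0\}$ on $L^2(\R^d)$. For every $t\geq 0$,
\begin{equation}
\label{eq:smt}
\sigma(S(t))\setminus\{0\}=\{e^{t\lambda}:\lambda\in\sigma(L)\}.
\end{equation}
\end{theorem}

\subsection{Remarks}
Theorem 1.1 of \cite{DonSch15} is the special case $V(x)=v(|x|)$ with
$|v(r)|\leq C(1+r)^{-2}$ and $|v'(r)|\leq C(1+r)^{-3}$. There it is
deduced from a resolvent bound along vertical lines. We do not need
such a bound, but it follows with a few more lines.

\begin{theorem}
\label{thm:res}
Let $L$ be as in Theorem \ref{thm:main} and fix $b>0$. If
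$\omega\in\R$ and $|\omega|$ is large enough, then
$\lambda=d+b+\I\omega$ lies in $\rho(L)$ and
$\|(\lambda-L)^{-1}\|\leq2/b$.
\end{theorem}

\noindent This contains Theorems 1.2 and 2.6 of \cite{DonSch15},
because the reduced resolvents considered there are compressions of
$(\lambda-L)^{-1}$.

\subsection{Discussion and related work}
There are two things to prove for \eqref{eq:smt}:
\begin{enumerate}
\item[(I)] the half-plane $\Re\lambda\leq d$ belongs to $\sigma(L)$;
\item[(II)] every $z\in\sigma(S(t))$ with $|z|>e^{dt}$ comes from a
point of $\sigma(L)$.
\end{enumerate}

For (II), the original proof separates variables, constructs the
resolvent from Liouville-Green and Bessel asymptotics that are uniform
in two large parameters, and applies the Gearhart-Pr\"uss Theorem.
Closely related problems have since been handled more quickly, by
showing that the perturbed and free semigroups differ by a compact
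operator. The closest work we know is that of Glogi\'c, Hofmanov\'a,
Lange, and Luongo \cite[Proposition 2.4]{GHLL25}, who treat radial
functions and a drift of the opposite sign. They obtain compactness
from Duhamel's formula, a gradient estimate, and Rellich's Theorem,
and then invoke the stability of the essential spectrum. See also
\cite[Lemma 3.6]{AKS26} for the present sign of the drift in radial
Sobolev spaces, and \cite[Theorem B.1]{Glo22} for an abstract result
on compact perturbations. The principle goes back to J\"orgens, Vidav,
and Voigt \cite{Jor58,Vid70,Voi80}. Our proof of (II) is a stripped-down
version of this known argument: compactness is read off from a square
integrable kernel, and the plain Fredholm alternative takes the place
of the theory of the essential spectrum.

This argument does not give (I), since spectrum of a semigroup need
not come from spectrum of its generator. The only earlier proof of (I)
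that we know is \cite[Appendix B]{DonSch15}. It passes to the adjoint,
whose domain is taken from \cite{Met01}, and constructs radial
eigenfunctions by a Volterra iteration around parabolic cylinder
functions. Our main simplification is that none of this is necessary,
as \emph{the compactness used for \emph{(II)} also gives \emph{(I)}}.
Indeed, let $L_0$ be the operator with $V=0$. For $\Re\lambda<d$,
scaling shows that $\lambda-L_0$ is injective but not surjective, and
by the Fredholm alternative no relatively compact perturbation of such
an operator is invertible. Thus no differential equation involving $V$
has to be analyzed at any stage, which is why symmetry, regularity,
and decay rates play no role.

The formulas for the free semigroup used below are classical. The
functional in Lemma \ref{lem:free} corresponds to a known
eigenfunction of $L_0^*$; compare Metafune \cite{Met01}, who determined
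$\sigma(L_0)$, and Gallay and Wayne \cite[Appendix A]{GalWay02}.

\subsection{Notation and standard facts}
We write $L^2=L^2(\R^d)$ and use $\|\cdot\|$ for both its norm and the
operator norm. The Schwartz space is $\mc S$, and
$\hat f(\xi)=(2\pi)^{-d/2}\int e^{-\I x\cdot\xi}f(x)\,dx$. Spectrum and
resolvent set are denoted by $\sigma$ and $\rho$. The Fredholm
alternative is used in the following form.
\begin{enumerate}
\item[(F)] If $A,B$ are bounded operators on $L^2$, $A$ is bijective,
$B$ is injective, and $B-A$ is compact, then $B$ is bijective.
\end{enumerate}
This is the usual statement, applied to $A^{-1}B=1+A^{-1}(B-A)$.

We also use four textbook facts on a strongly continuous semigroup $T$
with generator $A$; see \cite[Sections II.1 and III.1]{EngNag00}.
Integrals of operators are taken in the strong sense.
\begin{enumerate}
\item[(a)] A dense $T$-invariant subspace contained in $\mc D(A)$ is a
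core for $A$.
\item[(b)] If $B$ is bounded, then $A+B$ with domain $\mc D(A)$
generates a strongly continuous semigroup $U$, and
$U(t)-T(t)=\int_0^tU(t-s)BT(s)\,ds$.
\item[(c)] If $\|T(t)\|\leq e^{at}$ for all $t\geq 0$ and
$\Re\lambda>a$, then $\lambda\in\rho(A)$ and
$(\lambda-A)^{-1}=\int_0^\infty e^{-\lambda s}T(s)\,ds$.
\item[(d)] For $\lambda\in\C$ and $t\geq 0$, the operator
$J=\int_0^te^{-\lambda s}T(s)\,ds$ maps into $\mc D(A)$, commutes with
$A$ on $\mc D(A)$, and satisfies $(\lambda-A)J=1-e^{-\lambda t}T(t)$.
\end{enumerate}

\section{Preliminaries}

\subsection{Generation of the semigroup}
For $t\geq0$ and $f\in L^2$ define $S_0(t)f$ by Mehler's formula
\begin{equation}
\label{eq:mehler}
\widehat{S_0(t)f}(\xi):=
e^{-(e^{4t}-1)|\xi|^2/4}\,e^{2dt}\hat f(e^{2t}\xi).
\end{equation}
For $t>0$ this is the dilation $f\mapsto f(e^{-2t}\,\cdot)$ followed
by convolution with a Gaussian, which we call $G_t$. Plancherel's
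Theorem gives $\|S_0(t)\|\leq e^{dt}$. In terms of the bounded
injective operator $Hf(\xi):=e^{-|\xi|^2/4}\hat f(\xi)$ on $L^2$,
Eq.~\eqref{eq:mehler} becomes the scaling identity
\begin{equation}
\label{eq:scale}
[HS_0(t)f](\xi)=e^{2dt}[Hf](e^{2t}\xi).
\end{equation}
The generation part of Theorem \ref{thm:main} is standard and can be
checked as follows.

\begin{lemma}
\label{lem:gen}
The family $S_0$ is a strongly continuous semigroup. If $L_0$ denotes
its generator, then $\tilde L$ is densely defined and has the closure
$L=L_0+V$, which generates a strongly continuous semigroup $S$.
\end{lemma}

\begin{proof}
The semigroup law follows from \eqref{eq:scale} and the injectivity of
$H$. For $f\in\mc S$, dominated convergence shows that the right-hand
side of \eqref{eq:mehler} is differentiable in $L^2$ at $t=0$, with
derivative
\[ (-|\xi|^2+2d+2\xi\cdot\nabla)\hat f=\widehat{\mc L_0f}. \]
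Since $\mc S$ is dense and $\|S_0(t)\|\leq e^{dt}$, the semigroup is
strongly continuous, and $L_0=\mc L_0$ on $\mc S$. The space $\mc S$
is invariant under $S_0$, so by (a) it is a core for $L_0$, hence also
for $L:=L_0+V$. By (b), $L$ is a generator.

As $\mc S\subset\mc D(\tilde L)$, it remains to show that $L$ extends
$\tilde L$. Let $u\in\mc D(\tilde L)$ and $\chi_n:=\chi(\cdot/n)$,
where $\chi\in C_c^\infty(\R^d)$ equals $1$ on the unit ball. The
functions $\nabla\chi_n$ and $\mc L_0\chi_n$ are bounded uniformly in
$n$ and vanish for $|x|<n$. Hence $\chi_nu\in\mc S$ satisfies
$\chi_nu\to u$ and
\[ L(\chi_nu)=\chi_n\mc L_Vu+2\nabla\chi_n\cdot\nabla u
+(\mc L_0\chi_n)u\to\mc L_Vu \]
in $L^2$. Since $L$ is closed, $u\in\mc D(L)$ and $Lu=\tilde Lu$.
\end{proof}

\subsection{The free operator}
We need a single spectral property of $L_0$.

\begin{lemma}
\label{lem:free}
If $\Re\lambda<d$, then $\lambda-L_0$ is injective but not surjective.
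\end{lemma}

\begin{proof}
If $L_0u=\lambda u$, then $S_0(t)u=e^{\lambda t}u$. Taking norms in
\eqref{eq:scale} gives $e^{t\Re\lambda}\|Hu\|=e^{dt}\|Hu\|$ for all
$t\geq 0$, so $u=0$.

Because $\Re\lambda<d$, the function
$|\xi|^{-\lambda/2}e^{-|\xi|^2/4}$ lies in $L^2$. Therefore
\[ \phi(f):=\int_{\R^d}|\xi|^{-\lambda/2}[Hf](\xi)\,d\xi \]
is a nonzero bounded functional on $L^2$. By \eqref{eq:scale} and the
substitution $\eta=e^{2t}\xi$ we have
$\phi(S_0(t)f)=e^{\lambda t}\phi(f)$. Differentiating at $t=0$ for
$f\in\mc D(L_0)$, we see that $\phi$ vanishes on the range of
$\lambda-L_0$.
\end{proof}

\subsection{Reduction of Theorem \ref{thm:main} to compactness}
Put $R_0:=(d+1-L_0)^{-1}$, which exists by (c). The decay of $V$
enters only through the next statement, proved in Section
\ref{sec:compact}.

\begin{proposition}
\label{prop:compact}
The operators $VR_0$ and $S(t)-S_0(t)$, $t\geq0$, are compact.
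\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gen}, only \eqref{eq:smt} is left to prove.

\emph{Step 1: the generator.} Let $\Re\lambda<d$. The bounded
operators
\[ A=(\lambda-L)R_0,\qquad B=(\lambda-L_0)R_0 \]
differ by the compact operator $VR_0$. By Lemma \ref{lem:free}, $B$ is
injective but not surjective, so by (F) $A$ is not bijective. Since
$R_0$ maps $L^2$ bijectively onto $\mc D(L)$, this means
$\lambda\in\sigma(L)$. The spectrum is closed, and thus
\begin{equation}
\label{eq:half}
\{\lambda\in\C:\Re\lambda\leq d\}\subset\sigma(L).
\end{equation}
In particular $\sigma(L)\neq\emptyset$, which gives \eqref{eq:smt} for
$t=0$. From now on let $t>0$.

\emph{Step 2: the semigroup.} Let $z\in\sigma(S(t))\setminus\{0\}$ and
write $z=e^{t\lambda}$. If $|z|\leq e^{dt}$, then
$\lambda\in\sigma(L)$ by \eqref{eq:half}. If $|z|>e^{dt}$, consider
\[ A=z-S_0(t),\qquad B=z-S(t). \]
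Now $A$ is bijective, $B$ is not, and $B-A$ is compact. By (F) there
is an $f\neq0$ with $S(t)f=zf$. The function
$s\mapsto e^{-\lambda s}S(s)f$ is continuous and not identically zero
on $[0,t]$, so one of its Fourier coefficients is nonzero. After
adding a suitable element of $\frac{2\pi\I}{t}\Z$ to $\lambda$, which
does not change $z$, we therefore have
\[ u:=\int_0^te^{-\lambda s}S(s)f\,ds\neq0. \]
By (d), $(\lambda-L)u=f-z^{-1}S(t)f=0$. Hence $z=e^{t\lambda}$ with
$\lambda\in\sigma(L)$ in this case too.

Conversely, if $e^{t\lambda}\in\rho(S(t))$, then (d) shows that
$\lambda-L$ is both surjective and injective, so $\lambda\in\rho(L)$.
This proves \eqref{eq:smt}.
\end{proof}

\section{Compactness of the perturbation}
\label{sec:compact}

\begin{lemma}
\label{lem:HS}
For every $s>0$ the operator $VS_0(s)$ is compact.
\end{lemma}

\begin{proof}
Let $V_n:=1_{\{|x|\leq n\}}V$. Then $V_nS_0(s)$ is a dilation followed
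by the integral operator with kernel $V_n(x)G_s(x-y)$. This kernel
lies in $L^2(\R^d\times\R^d)$, so $V_nS_0(s)$ is Hilbert-Schmidt.
Since $V_n\to V$ uniformly, $V_nS_0(s)\to VS_0(s)$ in operator norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
It suffices to show that both operators send a weakly null sequence
$(f_n)$ to a norm null sequence. By Lemma \ref{lem:HS},
$\|VS_0(s)f_n\|\to0$ for each $s>0$, and $\|VS_0(s)f_n\|\leq Ce^{ds}$
because $(f_n)$ is bounded. Thus (b), (c), and dominated convergence
yield
\begin{align*}
\|[S(t)-S_0(t)]f_n\|&\leq\sup_{0\leq s\leq t}\|S(s)\|
\int_0^t\|VS_0(s)f_n\|\,ds\to0,\\
\|VR_0f_n\|&\leq\int_0^\infty e^{-(d+1)s}\|VS_0(s)f_n\|\,ds\to0.
\qedhere
\end{align*}
\end{proof}

\noindent The proof of Theorem \ref{thm:main} is now complete.

\section{The resolvent on vertical lines}

\begin{lemma}
\label{lem:cont}
The map $s\mapsto VS_0(s)$ is norm continuous on $(0,\infty)$.
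\end{lemma}

\begin{proof}
For $s\geq\varepsilon>0$ we have
$[VS_0(s)]^*=S_0(s-\varepsilon)^*[VS_0(\varepsilon)]^*$. The last
factor maps the unit ball into a compact set by Lemma \ref{lem:HS}.
On a Hilbert space the adjoint semigroup is strongly continuous
\cite[Section I.5]{EngNag00}, and by local boundedness this continuity
is uniform on compact sets of vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Set $F(s):=e^{-(d+b)s}VS_0(s)$. By (c),
\[ V(\lambda-L_0)^{-1}=\int_0^\infty e^{-\I\omega s}F(s)\,ds,
\qquad\|(\lambda-L_0)^{-1}\|\leq\frac1b. \]
The function $F$ is norm continuous on $(0,\infty)$ and
$\|F(s)\|\leq\|V\|_{L^\infty}e^{-bs}$, so it is an $L^1$-limit of
operator-valued step functions. The Riemann-Lebesgue Lemma therefore
holds in operator norm, and $\|V(\lambda-L_0)^{-1}\|\leq\frac12$ for
large $|\omega|$. The claim follows from a Neumann series and
\[ \lambda-L=[1-V(\lambda-L_0)^{-1}](\lambda-L_0). \qedhere \]
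\end{proof}

\appendix

\section{Relation to the abstract theory}
\noindent A criterion of Brendle, Nagel, and Poland \cite{BNP00} asks
for norm continuity of the first Dyson-Phillips term
\[ S_1(t):=\int_0^tS_0(t-s)VS_0(s)\,ds. \]
The discussion in \cite[Appendix A]{DonSch15} suggests that the
dilation in $S_0$ destroys this property. We have not used the
criterion, but we point out that its hypothesis does hold. For
$0\leq t\leq t+h\leq T$, splitting off the interval $[0,h]$ in
$S_1(t+h)$ gives
\begin{align*}
\|S_1(t+h)-S_1(t)\|\leq{}& he^{dT}\|V\|_{L^\infty}\\
&+e^{dT}\int_0^T\|VS_0(s+h)-VS_0(s)\|\,ds.
\end{align*}
The right-hand side tends to $0$ with $h$, by Lemma \ref{lem:cont} and
dominated convergence. For the pure dilation semigroup, by contrast,
there is no Gaussian convolution and Lemma \ref{lem:HS} fails.

\end{document}
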